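\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\K}{{\cal K}}
\newcommand{\HH}{{\cal H}}
\newcommand{\Sb}{{\cal S}}
\newcommand{\V}{{\cal V}}
\newcommand{\br}{{\bf r}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bn}{{\bf n}}
\newcommand{\be}{{\bf e}}
\newcommand{\bd}{{\bf d}}
\begin{document}
\title{Nonperturbative propagation of squeezing\\ of the electromagnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sudden removal of a dielectric body leaves the electromagnetic field in a
squeezed state. The space-time behavior of the kernel of its wave functional,
previously known to first order in the susceptibility, is determined here for
arbitrary contrast. For a smooth permittivity, the departure of the kernel from
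its vacuum value is singular only on a finite family of cones
$|\br_1-\br_2|=2mct$, and the leading amplitude on the $m$th cone is a product
of $m$ Fresnel coefficients. Behind the front, and with sharp boundaries
allowed, the departure decays as
$4i\alpha/[7\pi^4(ct)^7]-4\beta/[\pi^4(ct)^8]$. Here $\alpha$ is the exact
static polarizability, and $\beta$ is bounded on both sides by multiples of the
photon number of the induced static field. The real part, which in first order
vanishes behind the front, therefore has a tail for every isotropic body. All
field correlations in that region are nevertheless exactly those of the vacuum.
\end{abstract}

\section{Introduction}

The squeezing caused by a sudden change of a medium is usually described by a
Bogoliubov transformation between two sets of modes. This description is
complete for a homogeneous medium, where only opposite wave vectors are coupled
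\cite{mend,kim}. It has also been worked out for a slab in a cavity
\cite{cirone} and for a dielectric sphere \cite{lib}. For a body of general
shape, however, the modes are unknown, and the emitted pairs \cite{schutz} or the
changing cloud of virtual photons \cite{pp} are commonly calculated by
perturbation theory. A description directly in space-time is provided by the
kernel $\K^{ij}(\br_1,\br_2,t)$ of the Gaussian wave functional. Bialynicki-Birula
\cite{ibb} calculated this kernel after the removal of a dielectric, to first
order in $\delta\epsilon$. He found that the real part returns to its vacuum
value as soon as the light front has passed, while the imaginary part lingers.
His formula is singular on the light cone, and he left the behavior there as a
problem for a nonperturbative theory. I know of no later solution of this
problem, and I shall give one here.

The nonlinear part of the problem is the same as for any system of oscillators,
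and it is treated in Sec.~\ref{osc}. In Sec.~\ref{field} the result is applied
to the electromagnetic field. These two sections rest on known tools, the Cayley
transform of Gaussian states \cite{siegel,folland} and the scattering operator
at imaginary frequencies \cite{kk}.

The two main results follow. In Sec.~\ref{cone} I locate the singularities of
the exact kernel and find their leading amplitudes, Eq.~(\ref{echo}). Besides the
front at $|\br_1-\br_2|=2ct$, familiar from the correlation functions after a
quench \cite{cc}, there are echoes at $4ct,6ct,\dots$, which are absent in
first order. In Sec.~\ref{relax} I derive the law of relaxation behind the front,
Eq.~(\ref{tail}). It shows that the relaxation of the real part in a finite time
holds only in first order. In Sec.~\ref{wig} I show that the quantity which does
relax in a finite time is the Wigner functional reduced to the interior of the
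light cone. This also fixes the sign of the real tail at all times.

The model is that of Ref.~\cite{ibb}. The medium is nonmagnetic, lossless and
nondispersive, and it is removed instantaneously, with ${\bf D}$ and ${\bf B}$
continuous in time. It may be anisotropic, and no smallness of $\delta\epsilon$ is
assumed. Smoothness of $\epsilon$ is needed only in Sec.~\ref{cone}; the
additional singularities sent out by sharp boundaries are not classified here.
The units are $\hbar=c=\epsilon_0=\mu_0=1$.

\section{Harmonic oscillator beyond weak squeezing\label{osc}}

Consider an oscillator with finitely or infinitely many degrees of freedom and
the Hamiltonian $\frac12(p,p)+\frac12(x,\Omega^2x)$. The bracket denotes the
bilinear scalar product, without complex conjugation. The frequency operator
$\Omega$ is real, self-adjoint and positive, with no null vectors. For the wave
function $\psi\propto\exp[-\frac12(x,Kx)]$ put
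\begin{equation}
K=\Omega^{1/2}Q\,\Omega^{1/2},\qquad X=\Omega^{1/2}x,\qquad \Pi=\Omega^{-1/2}p .
\end{equation}
The state is characterized by $(\Pi-iQX)\psi=0$. In terms of the real and
imaginary parts of $Q=Q'+iQ''$, its symmetrized correlations are \cite{ibb}
\begin{equation}
\langle XX\rangle=\tfrac12Q'^{-1},\quad
\langle X\Pi\rangle=-\tfrac12Q'^{-1}Q'',\quad
\langle\Pi\Pi\rangle=\tfrac12(Q'+Q''Q'^{-1}Q'').\label{cor}
\end{equation}
In infinitely many dimensions I take (\ref{cor}) as the definition of the
Gaussian state. It makes sense for every bounded symmetric $Q$ whose real part
has a positive lower bound, whether or not the state lies in Fock space.

Let the initial value $Q_0$ be such an operator, and let it be real. Define
\begin{equation}
F=Q_0-1,\qquad Z_0=F(1+Q_0)^{-1},\qquad U=e^{-i\Omega t},\qquad Z=UZ_0U .
\end{equation}
By the spectral theorem, $\|Z\|=\|Z_0\|<1$. The state at time $t$ is annihilated
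by
\begin{align}
\Pi(-t)-iQ_0X(-t)&=(\cos\Omega t+iQ_0\sin\Omega t)\Pi
 -i(Q_0\cos\Omega t+i\sin\Omega t)X\nonumber\\
&=\tfrac12(1+Q_0)U^{-1}\bigl[(1-Z)\Pi-i(1+Z)X\bigr].
\end{align}
Hence
\begin{equation}
Q(t)=(1-Z)^{-1}(1+Z)=1+2\sum_{m=1}^\infty Z^m,\label{series}
\end{equation}
and the series converges in norm, uniformly in $t$. The real part
$Q'=(1-Z)^{-1}(1-ZZ^\dagger)(1-Z^\dagger)^{-1}$ keeps a positive lower bound.

For large times a different arrangement is useful. Inserting
$2Z_0=F-F(1+Q_0)^{-1}F$ into the first term of $Q-1=2Z+2Z(1-Z)^{-1}Z$, and using
$U(1-Z)^{-1}U=U^2(1-Z_0U^2)^{-1}$ in the second, one finds
\begin{align}
Q(t)-1&=UFU-UFN_tFU,\label{split}\\
N_t&=\frac1{1+Q_0}-\frac2{1+Q_0}
\bigl[U^2+U^2(1-Z_0U^2)^{-1}Z_0U^2\bigr]\frac1{1+Q_0}.\label{nt}
\end{align}
The operators $N_t$ are bounded uniformly in $t$. Suppose now that
\begin{equation}
U\to0\ \mbox{ weakly},\qquad FU\to0\ \mbox{ strongly}\qquad(t\to\infty).
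\label{escape}
\end{equation}
Then $Z_0U^2=(1+Q_0)^{-1}Fe^{-2i\Omega t}$ tends to zero strongly, and the square
bracket in (\ref{nt}) tends to zero weakly. It follows that
\begin{align}
N_t&\to(1+Q_0)^{-1}\quad\mbox{weakly},\label{nlim}\\
U^{-1}(Q(t)-1)U^{-1}=2Z_0+2(1-Z_0U^2)^{-1}Z_0U^2Z_0&\to2Z_0
\quad\mbox{strongly}.\label{out}
\end{align}
The conditions (\ref{escape}) say that waves escape to infinity. They will be
verified for the electromagnetic field in Sec.~\ref{relax}.

\section{Electromagnetic field and a dielectric body\label{field}}

The permittivity $\epsilon(\br)$ is a measurable, real, symmetric $3\times3$
matrix obeying
\begin{equation}
\epsilon_-\le\epsilon(\br)\le\epsilon_+,\qquad 0<\epsilon_-\le1\le\epsilon_+<\infty .
\label{adm}
\end{equation}
It equals 1 outside a compact set $\Sb$, the body, which is contained in the ball
$|\br|\le R$. I write $\chi$ for the characteristic function of $\Sb$ and put
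$\eta=1-\epsilon^{-1}$. Let $\HH$ be the space of square integrable transverse
vector fields, $P$ the projector onto $\HH$, and $\Omega=|\bk|$. Kernels and
operators defined on $\HH$ are extended by zero to longitudinal fields.

With ${\bf D}=\curl\tilde{\bf A}$, the transverse fields $\tilde{\bf A}$ and
${\bf B}$ are a canonical coordinate and its momentum. For $t<0$ the Hamiltonian is
\begin{equation}
H=\tfrac12({\bf B},{\bf B})+\tfrac12(\tilde{\bf A},L\tilde{\bf A}),\qquad
L=\curl\epsilon^{-1}\curl,\label{ham}
\end{equation}
where $L$ is defined on $\HH$ by its quadratic form. In the momentum
representation the ground state is $\exp[-\frac12({\bf B},L^{-1/2}{\bf B})]$. As
a functional of the ordinary vector potential it therefore has the kernel
\begin{equation}
\K_0=\curl L^{-1/2}\curl,\qquad Q_0=CL^{-1/2}C,\qquad C=\Omega^{-1/2}\curl .
\label{k0}
\end{equation}
Since $\Omega^2/\epsilon_+\le L\le\Omega^2/\epsilon_-$ and the square root is
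operator monotone,
\begin{equation}
\sqrt{\epsilon_-}\le Q_0\le\sqrt{\epsilon_+}\quad\mbox{on }\HH.\label{qb}
\end{equation}
For $t>0$ the operator $L$ is replaced by $\Omega^2$, and Sec.~\ref{osc} applies
for any contrast. The object of study is the squeezing kernel
\begin{equation}
\delta\K(t)=\K(t)-\Omega P=2\sum_{m=1}^\infty\Omega^{1/2}Z^m\Omega^{1/2}.\label{dk}
\end{equation}

I shall also need a formula for $\delta\K(0)$ in which the body appears as a
localized source. For $\kappa\ge0$ let
\begin{align}
\Gamma_\kappa&=\frac{\curl}{\sqrt{\Omega^2+\kappa^2}},\qquad
G_\kappa=\Gamma_\kappa^2=\frac{\Omega^2P}{\Omega^2+\kappa^2},\\
T_\kappa&=\eta+\eta\Gamma_\kappa(1-\Gamma_\kappa\eta\Gamma_\kappa)^{-1}
\Gamma_\kappa\eta .\label{tk}
\end{align}
Because $1-\Gamma_\kappa\eta\Gamma_\kappa\ge1/\epsilon_+$, the operators
$T_\kappa$ are bounded uniformly in $\kappa$. They are real and symmetric, and
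they satisfy
\begin{equation}
T_\kappa=\chi T_\kappa\chi=\eta+\eta G_\kappa T_\kappa=\eta+T_\kappa G_\kappa\eta .
\label{ls}
\end{equation}
The factorization
$L+\kappa^2=\sqrt{\Omega^2+\kappa^2}\,(1-\Gamma_\kappa\eta\Gamma_\kappa)
\sqrt{\Omega^2+\kappa^2}$ gives
\[
\curl(L+\kappa^2)^{-1}\curl=G_\kappa+G_\kappa T_\kappa G_\kappa .
\]
Integrating over $\kappa$ with the help of
$L^{-1/2}=\frac2\pi\int_0^\infty d\kappa\,(L+\kappa^2)^{-1}$, one obtains the
identity of quadratic forms
\begin{equation}
\delta\K(0)=\Omega^{1/2}F\,\Omega^{1/2}
=\frac2\pi\int_0^\infty\!d\kappa\,G_\kappa T_\kappa G_\kappa .\label{gtg}
\end{equation}

If $T_\kappa$ is replaced by $\delta\epsilon=\epsilon-1$, the integral produces
the factor $k_1k_2/(k_1+k_2)$, and the term $UFU$ in (\ref{split}) becomes the
kernel found in Ref.~\cite{ibb}. The error of that approximation can now be
bounded. Since $\frac2\pi\int d\kappa\,\Omega^{-1}G_\kappa^2=P/2$, the Schwarz
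inequality gives $\|F\|\le\frac12\sup_\kappa\|T_\kappa\|$. The same estimate
applies with $T_\kappa-\delta\epsilon$ in place of $T_\kappa$. By (\ref{split})
and (\ref{tk}), the error in $Q(t)$ is therefore $O(\sup|\delta\epsilon|^2)$ in
operator norm, uniformly in time.

The operator $T_0$ solves the electrostatic problem. Place the body in a uniform
field $\be$ and write ${\bf D}=\be+\bd$. The polarization is $\eta{\bf D}$. Since
$\bd$ is transverse and ${\bf E}-\be=\bd-\eta{\bf D}$ is longitudinal,
$\bd=P\eta{\bf D}$. By (\ref{ls}) the polarization is then $T_0\be$. For the
three unit vectors $\be_j$, the induced fields and the static polarizability
tensor are
\begin{equation}
\bd_j=PT_0\be_j,\qquad \alpha^{ij}=(\chi\be_i,T_0\be_j).\label{alpha}
\end{equation}
The approach to the static limit is controlled by the Hardy inequality, which
gives $\|\chi\Omega^{-1}\|\le2R$. Consequently
$\|\chi(G_\kappa-P)\chi\|\le\kappa^2\|\chi\Omega^{-2}\chi\|\le4R^2\kappa^2$.
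Equation (\ref{ls}) implies $T_\kappa-T_0=T_\kappa(G_\kappa-P)T_0$. Thus
\begin{equation}
\|T_\kappa-T_0\|\le{\rm const}\cdot\kappa^2,\qquad
\|\Omega^{-1/2}\chi\|^2=\|\chi\Omega^{-1}\chi\|\le2R.\label{hardy}
\end{equation}

\section{Squeezing on the light cone\label{cone}}

In this section $\epsilon(\br)$ is infinitely differentiable and $t>0$ is fixed.
For a unit vector $\bn$, let $\gamma$ be the restriction of the quadratic form
$\epsilon^{-1}(\br)$ to the plane orthogonal to $\bn$. Define the matrix
$\rho(\br,\bn)$ to be $(1-\sqrt\gamma)(1+\sqrt\gamma)^{-1}$ in this plane and zero
along $\bn$. In an isotropic medium it is the Fresnel coefficient times the
transverse projector,
\begin{equation}
\rho^{ij}(\br,\bn)=\frac{\sqrt{\epsilon(\br)}-1}{\sqrt{\epsilon(\br)}+1}\,
(\delta^{ij}-n^in^j).
\end{equation}
For a pair of distinct points put
\begin{equation}
s=|\br_1-\br_2|,\qquad \bn=(\br_1-\br_2)/s,\qquad \bx_l=\br_1-(2l-1)t\,\bn .
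\end{equation}
When $s=2mt$, the points $\bx_1,\dots,\bx_m$ are the midpoints of $m$ equal parts
of the segment joining $\br_1$ and $\br_2$. The first main result is the following.

{\em The kernel $\delta\K(\br_1,\br_2,t)$ is a smooth function of
$(\br_1,\br_2)$, also at $\br_1=\br_2$, except at pairs for which}
\begin{equation}
s=2mt\quad\mbox{\em and}\quad\bx_1,\dots,\bx_m\in\Sb\label{where}
\end{equation}
{\em for some integer $m\ge1$. This requires $m\le1+{\rm diam}\,\Sb/(2t)$. Near
such a pair, with $\sigma=s-2mt+i0$,}
\begin{equation}
\delta\K=-\frac{\rho(\bx_1,\bn)\rho(\bx_2,\bn)\cdots\rho(\bx_m,\bn)}
{2\pi^2\,m\,t\;\sigma^3}
+\frac{b_2}{\sigma^2}+\frac{b_1}{\sigma}+b_0\ln\sigma+b,\label{echo}
\end{equation}
{\em where $b_2,b_1,b_0,b$ are smooth matrix functions of $(\br_1,\br_2)$.}

The proof uses pseudodifferential operators. Call an operator regularizing if it
is bounded from the Sobolev space $H^{-j}$ to $H^j$ for every $j$. Such an operator
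has a smooth kernel. Let $\Psi^\nu$ consist of the sums of a regularizing operator
and a classical matrix pseudodifferential operator of order $\nu$, whose symbol
$a(\br,\bk)$ obeys the usual estimates uniformly in $\br$. A bounded Fourier
multiplier of compact support is regularizing. Hence $P\in\Psi^0$ and
$C,\Omega^{1/2}\in\Psi^{1/2}$, although their symbols are not smooth at
$\bk=0$. Multiplication by these operators or by $U^{\pm1}$ preserves the
regularizing class. I shall say that an operator is carried by a closed set if
all homogeneous terms of its symbol vanish outside that set. A product is carried
by the intersection of the sets that carry its factors. Besides the standard
calculus \cite{kg,taylor}, two published theorems are needed.
\begin{itemize}
\item {\em Powers} \cite{seeley,kg}. Let $A\ge1$ be a self-adjoint, uniformly
elliptic differential system of second order whose coefficients are bounded
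together with all derivatives. For real $z$ one has $A^z\in\Psi^{2z}$. Its
principal symbol is the $z$th power of that of $A$, and its homogeneous terms at
$\br$ depend only on the coefficients of $A$ near $\br$.
\item {\em Egorov's theorem} \cite{taylor}. If $A\in\Psi^0$ has the principal
symbol $a(\br,\bk)$, then $e^{-i\Omega\tau}Ae^{i\Omega\tau}\in\Psi^0$ has the
principal symbol $a(\br-\tau\hat\bk,\bk)$, where $\hat\bk=\bk/|\bk|$. A set that
carries $A$ is transported in the same way.
\end{itemize}

The first step is to show that $Q_0\in\Psi^0$. Some care is required because the
spectrum of $L$ reaches zero. The operator
$L'=\curl\epsilon^{-1}\curl-\nabla\dive$ is elliptic, commutes with $P$, and
equals $L$ on $\HH$. For an integer $J\ge2$ the binomial expansion gives
\[
\lambda^{-1/2}=\sum_{j=0}^{J-1}c_j(1+\lambda)^{-j-1/2}
+\lambda^{-1/2}(1+\lambda)^{-J}h_J(\lambda),
\]
with $c_0=1$ and $h_J$ bounded on $(0,\infty)$. Accordingly,
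\begin{equation}
Q_0=\sum_{j=0}^{J-1}c_j\,C(1+L')^{-j-1/2}C+Vh_J(L)V^\dagger,\label{expand}
\end{equation}
where $V=CL^{-1/4}(1+L)^{-J/2}$. The $j$th term belongs to $\Psi^{-2j}$. The
operator $V$ is bounded on $\HH$ by (\ref{qb}). For $v\in\HH$ the field
$y=\Omega^{1/2}Vv$ obeys
\begin{gather*}
\|y\|^2\le\epsilon_+\|L^{1/4}(1+L)^{-J/2}v\|^2,\qquad \dive y=0,\\
\curl\epsilon^{-1}y=L^{3/4}(1+L)^{-J/2}v\in H^{J-2}.
\end{gather*}
The system $(\dive,\ \curl\epsilon^{-1})$ is elliptic, since $\bk\cdot y=0$ and
$\bk\times\epsilon^{-1}y=0$ force $y=0$ when $\bk\ne0$. Therefore $y$, and with it
$Vv$, lies in $H^{J-1}$, with a norm bounded by a multiple of $\|v\|$. The last
term in (\ref{expand}) is thus bounded from $H^{1-J}$ to $H^{J-1}$. As $J$ is
arbitrary, $Q_0$ differs from the asymptotic sum of the series by a regularizing
operator, and $Q_0\in\Psi^0$.

In the transverse plane the helicity matrix $\Lambda=i\hat\bk\times$ satisfies
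$\Lambda^2=1$. The principal symbols of $C$ and $L$ in that plane are
$k^{1/2}\Lambda$ and $k^2\Lambda\gamma\Lambda$, so the principal symbol of $Q_0$
is $\gamma^{-1/2}$. Outside $\Sb$ all homogeneous terms are the same as for
$\epsilon=1$, when $Q_0=P$. Hence $Q_0-P$ is carried by $\{\br\in\Sb\}$.

The second step concerns $Z_0=(Q_0-P)(1+Q_0)^{-1}$. The operator $1+Q_0$ is
elliptic and has a bounded inverse. Let $E\in\Psi^0$ be its parametrix, so that
$E(1+Q_0)=1-R_1$ and $(1+Q_0)E=1-R_2$ with regularizing $R_1,R_2$. Then
\[
(1+Q_0)^{-1}=E+R_1E+R_1(1+Q_0)^{-1}R_2\in\Psi^0 .
\]
Thus $Z_0\in\Psi^0$. It is carried by $\{\br\in\Sb\}$, and its principal symbol is
$\rho(\br,\hat\bk)$.

The third step is to move all factors $U$ in $Z^m$ to the right,
\begin{equation}
Z^m=(UZ_0U^{-1})(U^3Z_0U^{-3})\cdots(U^{2m-1}Z_0U^{1-2m})\,U^{2m}.
\end{equation}
By Egorov's theorem, the product of the $m$ brackets is in $\Psi^0$. It is carried
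by the set on which
\begin{equation}
\br-(2l-1)t\,\hat\bk\in\Sb\qquad(l=1,\dots,m),\label{carry}
\end{equation}
and its principal symbol is the ordered product of the matrices $\rho$ at these
points. Choose $M$ with $2(M-1)t>{\rm diam}\,\Sb$. For $m=M$ the set
(\ref{carry}) is empty, so $Z^M$ is regularizing. The whole remainder
\begin{equation}
\sum_{m\ge2M}Z^m=Z^M(1-Z)^{-1}Z^M
\end{equation}
is then regularizing too, because the middle factor is bounded. Only finitely many
terms of (\ref{dk}) contribute to the singularities.

It remains to examine these terms. Up to a smooth function, the $m$th of them is
the oscillatory integral
\begin{equation}
2\int\!\frac{d^3k}{(2\pi)^3}\,e^{i\bk\cdot(\br_1-\br_2)-2imtk}\,a_m(\br_1,\bk).
\end{equation}
Here $a_m$ is a classical symbol of order one, carried by (\ref{carry}), whose
leading term is $k$ times the product of the $\rho$'s. The phase is stationary in
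$\bk$ only when $\br_1-\br_2=2mt\,\hat\bk$. Integration by parts therefore shows
that the integral is smooth unless (\ref{where}) holds. Near $s=2mt$ only
directions close to $\hat\bk=\bn$ matter. The method of stationary phase turns the
angular integral into $e^{iks}$ times a classical symbol in $k$ with the leading
term $2\pi a_m(\br_1,k\bn)/(iks)$. The leading radial integral is
\begin{equation}
\frac{\rho(\bx_1,\bn)\cdots\rho(\bx_m,\bn)}{2\pi^2is}
\int_0^\infty\!dk\,k^2e^{ik\sigma}
=-\frac{\rho(\bx_1,\bn)\cdots\rho(\bx_m,\bn)}{\pi^2s\,\sigma^3}.
\end{equation}
The terms of order $k$ and $k^0$ give $\sigma^{-2}$ and $\sigma^{-1}$, and the
negative powers give a smooth multiple of $\ln\sigma$. Replacing $s$ by $2mt$ in
the denominator changes only $b_2$. Different values of $m$ produce
singularities on disjoint sets, so they cannot cancel. This proves (\ref{echo}).

The first-order propagation function of Ref.~\cite{ibb} is singular whenever
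either argument lies on the light cone of a point of the body. For a smooth body
this alone causes no singularity of the exact kernel. The front $m=1$ occurs only
when $\br_1$ and $\br_2$ are antipodal on such a cone, and all orders of
perturbation theory add up there to the replacement of $\delta\epsilon/4$ by
$(\sqrt\epsilon-1)/(\sqrt\epsilon+1)$ in the leading amplitude. The $m$th echo
begins at order $\delta\epsilon^m$. It may be pictured as a light ray that zigzags
between the times $t$ and $0$ and is reflected at $t=0$ at the points $\bx_l$.
If an isotropic $\epsilon$ differs from 1 throughout a ball of diameter $d_0$, all
echoes with $2(m-1)t<d_0$ are present. Only the front survives for
$t>{\rm diam}\,\Sb/2$.

The echoes carry no signals. The correlations (\ref{cor}) at time $t$ are linear
combinations of the operators $U^{\pm1}Q_0^{\pm1}U^{\pm1}$, and the same analysis
shows that these can be singular only at $s=0$ and $s=2t$. The echoes arise from
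the operator inversion that leads from the correlations to the wave functional.

\section{Relaxation of squeezing behind the front\label{relax}}

I return to an arbitrary permittivity obeying (\ref{adm}). The region behind the
front is
\begin{equation}
\V_t=\{\br:\ |\br-\bx|<t\ \mbox{ for all }\bx\in\Sb\}.
\end{equation}
In addition to the polarizability (\ref{alpha}), the relaxation involves the real
symmetric tensor
\begin{equation}
\beta^{ij}=\bigl(\Omega^{-1/2}\bd_i,(1+Q_0)^{-1}\Omega^{-1/2}\bd_j\bigr)
=\bigl(\bd_i,(\Omega+\K_0)^{-1}\bd_j\bigr),\label{beta}
\end{equation}
which is finite by (\ref{hardy}). The second main result is the following.

{\em The kernel $\delta\K$ is smooth for $\br_1,\br_2\in\V_t$. As $t\to\infty$,
uniformly for $\br_1,\br_2$ in any bounded region,}
\begin{equation}
\delta\K^{ij}(\br_1,\br_2,t)=\frac{4i}{7\pi^4}\,\frac{\alpha^{ij}}{t^7}
-\frac4{\pi^4}\,\frac{\beta^{ij}}{t^8}+o(t^{-8}).\label{tail}
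\end{equation}
{\em The tensor $\beta$ is nonnegative. It is positive definite for every
isotropic body, unless $\epsilon=1$ almost everywhere.}

To prove this, take smooth vector test functions $f,f'$ with compact supports in
$\V_t$. By (\ref{split}) and (\ref{gtg}),
\begin{align}
(f,\delta\K(t)f')&=\frac2\pi\int_0^\infty\!d\kappa\,
(\chi G_\kappa Uf,\,T_\kappa\,\chi G_\kappa Uf')-(w_t[f],N_t\,w_t[f']),\label{two}\\
w_t[f]&=FU\Omega^{1/2}Pf=\frac2\pi\int_0^\infty\!d\kappa\,
G_\kappa\Omega^{-1/2}T_\kappa\,\chi G_\kappa Uf .\label{wt}
\end{align}
The test function enters both terms only through the values of $G_\kappa Uf$ in
the body.

To calculate these values, write the Fourier integral in spherical coordinates.
The angular integration produces the entire even matrix function
\begin{equation}
Y(q\by)=\int\!\frac{d^2n}{4\pi}\,(1-\bn\otimes\bn)\,e^{iq\bn\cdot\by},\qquad
Y(0)=\frac23,\qquad \|Y(q\by)\|\le e^{|{\rm Im}\,q||\by|}.
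\end{equation}
Since $|\bx-\br|<t$ for $\bx\in\Sb$ and $\br\in{\rm supp}f$, the Paley--Wiener
bound for $f$ allows the radial contour to be turned to the ray $\arg k=-\pi/4$.
The poles $k=\pm i\kappa$ are not crossed. With $q=kt$ and $\lambda=\kappa t$ one
obtains, for $\bx\in\Sb$,
\begin{align}
(G_\kappa Uf)(\bx)&=\frac1{t^3}\int\!d^3r\,
\phi\Bigl(\lambda,\frac{\bx-\br}t\Bigr)f(\br),\\
\phi(\lambda,\by)&=\frac1{2\pi^2}\int_0^{\infty e^{-i\pi/4}}\!\!dq\,
\frac{q^4e^{-iq}\,Y(q\by)}{q^2+\lambda^2}.
\end{align}
On this ray $|q^2+\lambda^2|\ge(|q|^2+\lambda^2)/\sqrt2$ and
$\|e^{-iq}Y\|\le e^{-(1-|\by|)|q|/\sqrt2}$. Therefore $\phi$ and each of its
$\by$-derivatives are bounded by ${\rm const}/(1+\lambda^2)$ on every ball
$|\by|\le y_0<1$.

In view of (\ref{hardy}), the integral (\ref{wt}) converges in norm, and
(\ref{two}) is bounded by ${\rm const}\,\|f\|_1\|f'\|_1$ for supports in a fixed
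compact subset of $\V_t$. The same bound holds, with another constant, when
derivatives of $f$ and $f'$ are inserted on the left side of (\ref{two}). This
proves the smoothness.

Now let the supports lie in a fixed ball, with $\|f\|_1,\|f'\|_1\le1$, and put
$\bar f=\int d^3r\,f$. All the estimates below are uniform in such $f$ and $f'$.
Since $\phi$ is even in $\by$,
\begin{equation}
t^3\chi G_{\lambda/t}Uf=\phi_0(\lambda)\,\chi\bar f
+O\Bigl(\frac1{t^2(1+\lambda^2)}\Bigr),\qquad
\phi_0(\lambda)=\frac1{3\pi^2}\int\!dq\,\frac{q^4e^{-iq}}{q^2+\lambda^2}.\label{loc}
\end{equation}
Two integrals of $\phi_0$ are needed. Integrating first over $\lambda$, with all
$q$'s on the ray, one finds
\begin{align}
\frac2\pi\int_0^\infty\!d\lambda\,\phi_0&=\frac1{3\pi^2}\int\!dq\,q^3e^{-iq}
=\frac2{\pi^2},\label{i1}\\
\frac2\pi\int_0^\infty\!d\lambda\,\phi_0^2&=\frac1{9\pi^4}\iint\!dq_1dq_2\,
\frac{q_1^3q_2^3\,e^{-i(q_1+q_2)}}{q_1+q_2}
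=\frac1{9\pi^4}\,\frac{3!\,3!}{7!}\,\frac{6!}{i^7}=\frac{4i}{7\pi^4}.\label{i2}
\end{align}

In the first term of (\ref{two}) insert (\ref{loc}) and
$T_{\lambda/t}=T_0+O(\lambda^2/t^2)$. The function $\lambda^2/(1+\lambda^2)^2$ is
integrable, so by (\ref{i2}) this term equals
\begin{equation}
\frac{4i}{7\pi^4t^7}\,\bar f_i\,\alpha^{ij}\bar f'_j+O(t^{-9}).\label{first}
\end{equation}
In (\ref{wt}), for each fixed $\lambda$, one has $G_{\lambda/t}\to P$ strongly and
$\Omega^{-1/2}T_{\lambda/t}\to\Omega^{-1/2}T_0$ in norm. Both families are
uniformly bounded. Dominated convergence and (\ref{i1}) give
\begin{equation}
t^4\,w_t[f]\to\frac2{\pi^2}\,\bar f_j\,\Omega^{-1/2}\bd_j\quad\mbox{in norm}.
\label{wlim}
\end{equation}
In particular $FU$ tends to zero on the dense set of vectors $\Omega^{1/2}Pf$, and
hence strongly on $\HH$. Also $U\to0$ weakly, by the Riemann--Lebesgue lemma. The
conditions (\ref{escape}) are thus satisfied. Combining (\ref{nlim}) with
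(\ref{wlim}), one obtains
\begin{equation}
t^8\,(w_t[f],N_t\,w_t[f'])\to\frac4{\pi^4}\,\bar f_i\,\beta^{ij}\bar f'_j .
\label{second}
\end{equation}
The convergence is uniform because the weak limit is applied only to the three
fixed vectors $\Omega^{-1/2}\bd_j$. Letting $f$ and $f'$ approach delta functions
in (\ref{first}) and (\ref{second}) gives (\ref{tail}).

The size of $\beta$ is set by the Zeldovich functional \cite{zeld}
\begin{equation}
{\cal N}[\bd]=\frac12(\bd,\Omega^{-1}\bd)
=\frac1{4\pi^2}\int\!d^3r\!\int\!d^3r'\,
\frac{\bd(\br)\cdot\bd(\br')}{|\br-\br'|^2},
\end{equation}
which counts the photons in a classical field. If $\bd=PT_0\be$ is the field
induced by a real uniform field $\be$, then (\ref{qb}) and (\ref{beta}) give
\begin{equation}
\frac{2\,{\cal N}[\bd]}{1+\sqrt{\epsilon_+}}\le\be\cdot\beta\,\be
\le\frac{2\,{\cal N}[\bd]}{1+\sqrt{\epsilon_-}}.\label{bounds}
\end{equation}
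Suppose that $\be\cdot\beta\,\be=0$ for some $\be\ne0$. Then $\bd=0$, so
(\ref{ls}) gives $T_0\be=\eta\be$, and therefore $\curl(\eta\be)=0$. For a scalar
$\eta$ this means that $\eta$ depends only on $\be\cdot\br$. Since $\eta$ has
compact support, it vanishes. This completes the proof.

A homogeneous ball of radius $R$ with $\epsilon>1$ provides an example. Put
$\zeta=(\epsilon-1)/(\epsilon+2)$. The polarization is $T_0\be=3\zeta\chi\be$.
Using $(\chi,\Omega^{-1}\chi)=2R^4$ and the angular average $2/3$ of $P$, one finds
${\cal N}[\bd_j]=6\zeta^2R^4$. Both tensors are multiples of $\delta^{ij}$, with
\begin{equation}
\alpha=4\pi\zeta R^3,\qquad
\frac{12\,\zeta^2R^4}{1+\sqrt\epsilon}\le\beta\le6\,\zeta^2R^4 .
\end{equation}
The real tail is of second order in $\delta\epsilon$, which is why it does not
appear in Ref.~\cite{ibb}. It decays faster than the imaginary tail by only one
power of $R/t$.

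Since (\ref{escape}) holds, Eq.~(\ref{out}) also gives the asymptotic profile of
the front for every body, smooth or not. On wave packets that move outwards with
the front, $\delta\K(t)$ approaches $e^{-i\Omega t}\,\delta\K_{\rm out}\,
e^{-i\Omega t}$, where
\begin{equation}
\delta\K_{\rm out}=2\Omega^{1/2}Z_0\Omega^{1/2}
=\delta\K(0)-\delta\K(0)\,(\Omega+\K_0)^{-1}\delta\K(0).
\end{equation}
The linear law of propagation thus becomes exact far from the body, but with a
corrected initial value.

\section{Wigner functional inside the light cone\label{wig}}

The kernel $\K$ describes the state of the field in all of space. An observer
confined to $\V_t$ has access only to the Wigner functional reduced to that
region, and it has no tail.

{\em For every permittivity obeying (\ref{adm}) and every $t>0$, all correlation
functions of ${\bf D}$ and ${\bf B}$ in $\V_t$ are equal to those of the vacuum.}

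The reason is the Huygens principle. The argument adapts the idea of incoming
waves of Lax and Phillips \cite{lp}; related uses of the principle in quantum
field theory are found in Refs.~\cite{buch,cd}. The state is Gaussian with zero
mean, so it suffices to compare the variances of
$O=(f,{\bf D}(t))+(h,{\bf B}(t))$ for real test functions supported in $\V_t$.

Let $u(\tau)$ solve $\ddot u=-\Omega^2u$ with $u(t)=Ph$ and $\dot u(t)=-\curl f$.
The expression $(u,{\bf B})-(\dot u,\tilde{\bf A})$ is conserved by the free
evolution. Hence $O=(u_0,{\bf B}(0))-(u_1,\tilde{\bf A}(0))$, where $u_0=u(0)$ and
$u_1=\dot u(0)$. In the ground state of (\ref{ham}),
\begin{equation}
\langle O^2\rangle=\frac12\int_0^\infty\!d\nu(\omega),\qquad
d\nu=\omega\,(u_0,dE_\omega u_0)+\omega^{-1}(u_1,dE_\omega u_1),
\end{equation}
where $E_\omega$ is the spectral resolution of $L^{1/2}$. The measure $\nu$ is
finite and has no weight at $\omega=0$. If $v$ solves $\ddot v=-Lv$ with the
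initial values $u_0,u_1$, then
\begin{equation}
(u_1,v(\tau))-(u_0,\dot v(\tau))=\int_0^\infty\!\sin\omega\tau\,d\nu(\omega).
\label{sine}
\end{equation}
The same two formulas hold for the vacuum, with $\Omega$ and $u$ in place of
$L^{1/2}$ and $v$.

The field $\curl u$ solves the free wave equation, and its Cauchy data at time $t$
are supported in $\V_t$. By the Huygens principle it vanishes in $\Sb$ for all
$\tau\le0$. Therefore $Lu=\Omega^2u$, and so $v=u$, for $\tau\le0$. The sine
transforms (\ref{sine}) for the medium and for the vacuum then agree for
$\tau\le0$. Being odd, they agree for all $\tau$. The two measures are equal, and
so are the variances, as claimed.

This result can be turned into a statement about the kernel. Since
${\bf D}=-\Omega^{1/2}\Pi$, the last formula in (\ref{cor}) and the equality of
$\langle(f,{\bf D})^2\rangle$ with its vacuum value give
\begin{equation}
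(f,{\rm Re}\,\delta\K(t)\,f)=-\bigl\|Q'(t)^{-1/2}Q''(t)\,\Omega^{1/2}Pf\bigr\|^2\le0
\end{equation}
for every $t>0$ and every real $f$ supported in $\V_t$. Behind the front the real
part of the squeezing kernel is thus a nonpositive form, quadratic in the
imaginary part. This explains both its vanishing in first order and the sign of
the $t^{-8}$ term in (\ref{tail}).

\end{document}
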